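\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathtools}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Bounded}{\operatorname{B}}
\newcommand{\Compact}{\operatorname{K}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\dual}{\vee}
\DeclareMathOperator{\image}{image}
\DeclareMathOperator{\cmod}{CM}
\DeclareMathOperator{\ccomod}{CC}

\begin{document}

\title{Descent of Hilbert $C^*$-modules via commutants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a $C^*$-algebra $A$ acts faithfully and nondegenerately, by compact operators, on a Hilbert $C^*$-module $F$ over $B$. Crisp showed that if the inclusion $A\subseteq\Compact_B(F)$ admits a weak expectation, then Hilbert $C^*$-modules over $A$ are equivalent to Hilbert $C^*$-comodules over the coalgebra $F^*\otimes^{\h}_A F$. We give a short proof of this theorem, by turning each comodule into a representation of the commutant of $A$. The proof also shows that the weak expectation is unnecessary.
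\end{abstract}

\maketitle

\section{Introduction}

A descent theorem identifies the extra structure that is needed to recover a module $X$ from an induced module $X\otimes_A F$. For Hilbert $C^*$-modules such a theorem was proved by Crisp \cite[Theorem 5.6]{Crisp}. He considered a $C^*$-correspondence ${}_AF_B$ on which $A$ acts faithfully by compact operators, and showed that the structure in question is a Hermitian coaction of the coalgebra $C=F^*\otimes^{\h}_A F$. He assumed that there is a \emph{weak expectation}, meaning a completely positive contraction from $\Compact_B(F)$ to the bidual of $A$ that restricts to the identity on $A$. In this paper we shall prove the same conclusion by a shorter route, and without that assumption (Theorem \ref{thm:main}).

The idea can be seen when $B=\C$ and $F$ is a finite-dimensional Hilbert space. Then $C$ is the coalgebra dual to the commutant $A'$ (cf.~\cite[Section 6.2]{Crisp}), so a comodule $Z$ is a $*$-representation of $A'$. Every such representation embeds in a multiple of $F$, and therefore $Z\cong X\otimes_A F$, where $X$ is the space of intertwiners $F\to Z$. In general, once everything has been represented on a large Hilbert space, a comodule still gives a normal representation of the commutant, and this representation still has plenty of intertwiners. The one new thing to prove is that enough of them come from compact operators $F\to Z$.

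The tools for this are old. The correspondence between modules over a von Neumann algebra and representations of its commutant goes back to Rieffel \cite{Rieffel}; we use it in the linking-algebra form found in \cite{Skeide}. The description of Haagerup tensors as functions on a commutant is used systematically by Magajna, and Lemma \ref{lem:functionals} is an elementary variant of duality results of Effros--Exel, Blecher--Smith and Magajna (see \cite[Sections 2 \& 3]{Magajna}). The use of a cyclic projection in Lemma \ref{lem:dense} is borrowed from the bicommutant theorem and from the distance formulas of Arveson and Christensen \cite{Arveson,Christensen}. From \cite{Crisp} we take the definitions, the choice of inverse functor, and the idea of proving by duality that a certain map has closed range. Crisp has since treated descent data over commutative algebras \cite{Crisp-base} and gluing over the primitive ideal space \cite{Crisp-gluing}, but we know of no second proof of the general theorem.

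Section \ref{sec:prelim} lists the background results that we need, and Section \ref{sec:coalgebra} defines the comodules. The theorem is proved in Section \ref{sec:descent}, and Section \ref{sec:examples} records examples that were not previously covered.

It may help to compare the two proofs. In \cite{Crisp} one first proves a descent theorem for all operator modules. That proof combines the exactness theorem of Anantharaman-Delaroche and Pop, the Blecher--Ruan--Sinclair theorem, a natural splitting built from bidual modules and the weak expectation, and Beck's comonadicity argument. A separate calculation then produces the $A$-valued inner product. We need none of these steps, and we neither use nor reprove the theorem on operator modules. In their place stand Lemma \ref{lem:rho}, which reads the three comodule axioms as the three axioms of a unital $*$-representation, and the density statement in Lemma \ref{lem:dense}. The inner product comes directly from the bicommutant theorem.

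\section{Preliminaries}\label{sec:prelim}

We write $[S]$ for the norm-closed linear span of a set $S$, and ${}^\dual$ for Banach-space duals and transposes. A bar denotes closure in the weak operator topology. Inner products are linear in the second variable.

\subsection{Hilbert $C^*$-modules and the Haagerup tensor product}

An element $z$ of a right Hilbert $C^*$-module $Z$ over $B$ will be identified with the compact operator $b\mapsto zb$. Thus $Z=\Compact_B(B,Z)$, $Z^*=\Compact_B(Z,B)$, and $\langle z_1|z_2\rangle=z_1^*z_2$. Spaces of compact operators carry their usual operator-space structures, as corners of linking $C^*$-algebras.

The module Haagerup tensor product $\otimes^{\h}_A$ is associative, and functorial for completely bounded module maps. It linearises completely bounded $A$-balanced bilinear maps, such as multiplication of operators, and $U\otimes^{\h}_A A\cong U$ whenever $U=[UA]$. See \cite[Section 3.4]{BLM}. For Hilbert $C^*$-modules $X$ over $A$ and $Z$ over $B$, and a $C^*$-correspondence ${}_AF_B$, we shall make Blecher's completely isometric identifications
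\begin{equation}\label{eq:Blecher}
X\otimes^{\h}_A F= X\otimes_A F,\qquad
Z\otimes^{\h}_B F^*=\Compact_B(F,Z)\quad(z\otimes f^*=zf^*),
\end{equation}
where $\otimes_A$ is the interior tensor product \cite[8.2.11 \& 8.2.15]{BLM}. The first of these applies in particular to a representation of $A$ on a (column) Hilbert space.

\subsection{Some classical facts}\label{subsec:facts}

Let $D$ be a $C^*$-algebra, acting on $H$ in its universal representation.

\begin{enumerate}[\rm(F1)]
\item Every bounded functional on $D$ has the form $\langle\zeta|\cdot\,\xi\rangle$ with $\xi,\zeta\in H$, and one can take $\zeta=\xi$ if the functional is positive. Moreover $D''=D^{\dual\dual}$, the weak operator topology being the weak$^*$ topology \cite[Section III.2]{Takesaki}. So by the Hahn--Banach theorem, each norm-closed subspace $Y\subseteq D$ satisfies $\overline{Y}=Y^{\dual\dual}$ and $\overline{Y}\cap D=Y$.

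\item If $U,V\subseteq D$ are closed subspaces and $\psi\in(U\otimes^{\h}_{\C}V)^\dual$, then there are positive functionals $\varphi_1,\varphi_2$ on $D$ such that $|\psi(u\otimes v)|^2\leq\varphi_1(uu^*)\varphi_2(v^*v)$ for all $u\in U$ and $v\in V$. This is the scalar case of the representation theorem for completely bounded bilinear maps \cite[Theorem 1.5.7]{BLM}.

\item A normal unital $*$-representation $\rho:M\to\Bounded(H_2)$ of a von Neumann algebra $M\subseteq\Bounded(H_1)$ embeds in a multiple of the identity representation \cite[Theorem IV.5.5]{Takesaki}. That is, there are $w_i\in\Bounded(H_1,H_2)$ with $\rho(t)w_i=w_it$ for all $t\in M$, and $\sum_i w_iw_i^*=1$ strongly.

\item If $h$ is a bounded linear map of Banach spaces and $\image(h^\dual)$ is norm-closed, then $\image(h^\dual)=(\ker h)^\perp$. This is the closed range theorem \cite[Theorems 4.12 \& 4.14]{Rudin}.
\end{enumerate}

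\subsection{Tensors as functions on a commutant}\label{subsec:evaluation}

With $D$ and $H$ as above, let $A\subseteq D$ be a $C^*$-subalgebra, and let $M$ be the commutant of $A$ in $\Bounded([AH])$. Operators between closed subspaces of $H$ are always extended by zero to $H$. Let $U=[UA]$ and $V=[AV]$ be subspaces of $D$. For each $t\in M$ the formula
\[
(u\otimes v)(t)\coloneqq utv
\]
is $A$-balanced, and so it defines a map $y\mapsto y(t)$ from $U\otimes^{\h}_A V$ to $\Bounded(H)$, of cb-norm at most $\|t\|$. For fixed $y$, $\xi$ and $\zeta$ the functional $t\mapsto\langle\zeta|y(t)\xi\rangle$ on $M$ is normal, because it is a norm limit of finite sums of vector functionals.

\begin{lemma}\label{lem:functionals}
The bounded functionals on $U\otimes^{\h}_A V$ are precisely the maps $y\mapsto\langle\zeta|y(t)\xi\rangle$, for $t\in M$ and $\xi,\zeta\in H$. In particular, $y=0$ if $y(t)=0$ for all $t\in M$.
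\end{lemma}

\begin{proof}
Given a bounded functional $\psi$, (F1) and (F2) provide vectors with $|\psi(u\otimes v)|\leq\|u^*\zeta\|\,\|v\xi\|$. Hence there is a contraction $t:[V\xi]\to[U^*\zeta]$ such that $\psi(u\otimes v)=\langle u^*\zeta|tv\xi\rangle$. The subspaces $[V\xi]$ and $[U^*\zeta]$ of $[AH]$ reduce $A$, and for $a\in A$ we have
\[
\langle u^*\zeta|(at-ta)v\xi\rangle=\psi(ua\otimes v-u\otimes av)=0.
\]
Thus $t\in M$.
\end{proof}

\section{The coalgebra of a $C^*$-correspondence}\label{sec:coalgebra}

From now on $F$ is a right Hilbert $C^*$-module over $B$, and $A$ is a $C^*$-subalgebra of $K\coloneqq\Compact_B(F)$ with $[AF]=F$. This is the setting of \cite[Section 5]{Crisp}, with the faithful action of $A$ written as an inclusion. The definitions below are taken from there.

\subsection{Comodules}

Put $C\coloneqq F^*\otimes^{\h}_A F$, so that $C\otimes^{\h}_B C=F^*\otimes^{\h}_A K\otimes^{\h}_A F$ by \eqref{eq:Blecher}. The counit $\varepsilon:C\to B$, the coproduct $\delta:C\to C\otimes^{\h}_B C$ and the involution on $C$ are given, for $f,g\in F$ and $a\in A$, by
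\[
\varepsilon(f^*\otimes g)=f^*g,\qquad
\delta(f^*a\otimes g)=f^*\otimes a\otimes g,\qquad
(f^*\otimes g)^*=g^*\otimes f.
\]

\begin{definition}\label{def:comodule}
A \emph{completely bounded Hilbert $C^*$-comodule} is a Hilbert $C^*$-module $Z$ over $B$, together with a completely bounded $B$-linear map $\delta_Z:Z\to Z\otimes^{\h}_B C$ such that
\begin{enumerate}[\rm(a)]
\item $(\id_Z\otimes\varepsilon)\delta_Z=\id_Z$;
\item $(\id_Z\otimes\delta)\delta_Z=(\delta_Z\otimes\id_C)\delta_Z$;
\item $\langle z_1|\delta_Z(z_2)\rangle_C=\langle z_2|\delta_Z(z_1)\rangle_C^*$ for all $z_1,z_2\in Z$, where the pairing is $\langle z_1|z\otimes c\rangle_C\coloneqq(z_1^*z)c$.
\end{enumerate}
These form a category $\ccomod^{\cb}(C)$, whose morphisms are the adjointable maps $T:Z\to Z'$ with $\delta_{Z'}T=(T\otimes\id_C)\delta_Z$. The \emph{Hilbert $C^*$-comodules} are the objects for which $\delta_Z$ is completely contractive. They form a full subcategory $\ccomod(C)$.
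\end{definition}

Given $Z$, we shall write $E\coloneqq\Compact_B(F,Z)$. Note that $E=[ZF^*]=[EA]$. By \eqref{eq:Blecher} we have $Z\otimes^{\h}_B C=E\otimes^{\h}_A F$, and in this picture
\begin{equation}\label{eq:dictionary}
\begin{gathered}
(\id_Z\otimes\varepsilon)(e\otimes f)=ef,\qquad
\langle z|e\otimes f\rangle_C=z^*e\otimes f,\\
(T\otimes\id_C)(e\otimes f)=Te\otimes f.
\end{gathered}
\end{equation}

\subsection{The comparison functor}\label{subsec:comparison}

Let $\cmod(A)$ be the $C^*$-category of right Hilbert $C^*$-modules over $A$ and adjointable maps. Take $X\in\cmod(A)$ and put $Z=X\otimes_A F$. Each $x\in X$ gives an adjointable operator $f\mapsto x\otimes f$ from $F$ to $Z$, which we also call $x$. These operators satisfy $x_1^*x_2=\langle x_1|x_2\rangle\in A\subseteq K$. They are therefore compact, and $X$ is embedded completely isometrically in $E$. Tensoring this embedding with $\id_F$ gives a complete contraction
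\begin{equation}\label{eq:induced}
\delta_Z:Z\to E\otimes^{\h}_A F,\qquad\delta_Z(xf)=x\otimes f.
\end{equation}
(Under $E=X\otimes^{\h}_A K$ the embedding is $xa\mapsto x\otimes a$, so this is the map called $\eta_X\otimes\id_F$ in \cite{Crisp}.)

Axiom (a) holds by \eqref{eq:dictionary}. Both sides of (b) send $xaf$ to $x\otimes a\otimes f\in E\otimes^{\h}_A K\otimes^{\h}_A F$. For $z_j=x_jf_j$, axiom (c) reads $f_1^*x_1^*x_2\otimes f_2=f_1^*\otimes x_1^*x_2f_2$, which holds because $x_1^*x_2\in A$. We thus have a functor
\[
\mathcal{F}_C:\cmod(A)\to\ccomod(C),\qquad X\mapsto X\otimes_A F,\qquad S\mapsto S\otimes\id_F,
\]
and this functor preserves adjoints.

\section{Descent of Hilbert $C^*$-modules}\label{sec:descent}

The \emph{invariants} of a comodule $Z$ are the elements of the closed right $A$-submodule
\[
Z^{\inv}\coloneqq\{x\in E\mid\delta_Z(xf)=x\otimes f\text{ for all }f\in F\}.
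\]

\begin{theorem}\label{thm:main}
Let ${}_AF_B$ be a $C^*$-correspondence on which $A$ acts faithfully and nondegenerately by compact operators. Then $\ccomod^{\cb}(C)=\ccomod(C)$, this category is a $C^*$-category, and
\[
\mathcal{F}_C:\cmod(A)\to\ccomod(C)
\]
is a unitary equivalence of $C^*$-categories, with inverse $Z\mapsto Z^{\inv}$.
\end{theorem}

We shall deduce the theorem from the following statement about a single comodule.

\begin{proposition}\label{prop:invariants}
Let $Z\in\ccomod^{\cb}(C)$ and $X=Z^{\inv}$. Then $X^*X\subseteq A$ and $[XF]=Z$.
\end{proposition}

Fix such a $Z$. The linking algebra $D\coloneqq\Compact_B(B\oplus F\oplus Z)$ contains $B$, $F$, $Z$, $K$ and $E$ as corners. Its universal representation decomposes accordingly as $H=H_B\oplus H_F\oplus H_Z$, where
\[
H_F=[FH_B]=[AH]\qquad\text{and}\qquad H_Z=[ZH_B]\cong Z\otimes_B H_B.
\]
Taking corners in $\overline{D}=D''$ gives
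\[
\overline{E}=D''\cap\Bounded(H_F,H_Z)\qquad\text{and}\qquad\overline{F}=D''\cap\Bounded(H_B,H_F).
\]
Let $M$ be the commutant of $A$ in $\Bounded(H_F)$. As in Section \ref{subsec:evaluation}, we regard the elements of $C$, of $E\otimes^{\h}_A F$ and of $E\otimes^{\h}_A K$ as functions on $M$.

\begin{lemma}\label{lem:rho}
There is a normal unital $*$-representation $\rho:M\to\Bounded(H_Z)$ such that
\[
\rho(t)z=\delta_Z(z)(t)\qquad\text{for all }t\in M\text{ and }z\in Z.
\]
\end{lemma}

\begin{proof}
The map $z\mapsto\delta_Z(z)(t)\in\Bounded(H_B,H_Z)$ is $B$-linear and completely bounded. Hence $z\otimes\xi\mapsto\delta_Z(z)(t)\xi$ defines an operator $\rho(t)$ on $Z\otimes^{\h}_B H_B=H_Z$, of norm at most $\|\delta_Z\|_{\cb}\|t\|$. The functionals $t\mapsto\langle\zeta|\rho(t)z\xi\rangle$ are normal and the vectors $z\xi$ are total in $H_Z$, so the bounded linear map $\rho$ is normal. Now we use the three axioms of Definition \ref{def:comodule} in turn.

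Evaluation at $1$ is the map $\id_Z\otimes\varepsilon$, so (a) gives $\rho(1)=1$.

For $s,t\in M$, consider the bounded map $z\otimes c\otimes c'\mapsto z\,c(s)\,c'(t)$ on $Z\otimes^{\h}_B C\otimes^{\h}_B C$. Its composite with $\id_Z\otimes\delta$ is $y\mapsto y(st)$, because $zf^*satg=zf^*a\,st\,g$ for $a\in A$ and $f,g\in F$. Its composite with $\delta_Z\otimes\id_C$ is $y\mapsto\rho(s)y(t)$, because $\delta_Z(z)(s)\,c(t)=\rho(s)z\,c(t)$. Taking $y=\delta_Z(z)$, we see that (b) gives $\rho(st)=\rho(s)\rho(t)$.

Finally, $\langle z|y\rangle_C(t)=z^*y(t)$ and $c^*(t)=c(t^*)^*$, as one sees on elementary tensors. Evaluating (c) at $t$ therefore gives $z_1^*\rho(t)z_2=(z_2^*\rho(t^*)z_1)^*$, so $\rho(t)=\rho(t^*)^*$.
\end{proof}

Consider the weak-operator closed space of intertwiners
\[
W\coloneqq\{w\in\Bounded(H_F,H_Z)\mid\rho(t)w=wt\text{ for all }t\in M\}.
\]
Clearly $WA\subseteq W$. By (F3) we can choose $w_i\in W$ with $\sum_i w_iw_i^*=1$ on $H_Z$.

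\begin{lemma}\label{lem:dense}
The space $X=Z^{\inv}$ satisfies $\overline{X}=W$.
\end{lemma}

\begin{proof}
Each $s\in D'$ preserves the three summands of $H$, and restricts on $H_F$ to an element $s_F\in M$. For $y\in E\otimes^{\h}_A F$ we have $y(s_F)=s\,y(1)$, so $\rho(s_F)$ is the restriction of $s$ to $H_Z$. Every element of $W$ thus commutes with $D'$, which shows that
\[
W\subseteq\overline{E}=E^{\dual\dual}.
\]

Let $j:E\cong E\otimes^{\h}_A A\to E\otimes^{\h}_A K$ be the map $ea\mapsto e\otimes a$. Using \eqref{eq:Blecher}, define
\[
h\coloneqq j-\delta_Z\otimes\id_{F^*}:E\to E\otimes^{\h}_A K.
\]
We have $j(ea)(t)=eat$ and $(\delta_Z(z)\otimes f^*)(t)=\rho(t)zf^*$. Hence, for all $e\in E$, $f\in F$ and $t\in M$,
\[
h(e)(t)=et-\rho(t)e,\qquad\text{while}\qquad
\big(e\otimes f-\delta_Z(ef)\big)(t)=\big(et-\rho(t)e\big)f.
\]
Since $[FH_B]=H_F$, Lemma \ref{lem:functionals} shows that $\ker h=E\cap W=X$. It also shows that $\image(h^\dual)$ consists exactly of the functionals
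\begin{equation}\label{eq:commutator}
e\mapsto\big\langle\zeta\,\big|\,\big(et-\rho(t)e\big)\xi\big\rangle
\qquad(t\in M,\ \xi\in H_F,\ \zeta\in H_Z).
\end{equation}

We claim that $\image(h^\dual)$ is the preannihilator $W_\perp\subseteq E^\dual$. The weak$^*$-continuous extension of \eqref{eq:commutator} to $\overline{E}$ is given by the same formula, so it vanishes on $W$. Conversely, let $\varphi\in W_\perp$. By (F1) and the Hahn--Banach theorem, $\varphi=\langle\zeta|\cdot\,\xi\rangle$ on $\overline{E}$ for some $\xi\in H_F$ and $\zeta\in H_Z$. Let $p\in M$ be the projection onto $[A\xi]$, so that $p\xi=\xi$. For every $a\in A$ we have $\langle w_i^*\zeta|a\xi\rangle=\varphi(w_ia)=0$. Thus $pw_i^*\zeta=0$, and
\[
\rho(p)\zeta=\sum_i\rho(p)w_iw_i^*\zeta=\sum_i w_ipw_i^*\zeta=0.
\]
So $\varphi$ is the functional \eqref{eq:commutator} with $t=p$, which proves the claim.

In particular $\image(h^\dual)$ is norm-closed, and (F4) gives $X^\perp=W_\perp$. Taking annihilators in $E^{\dual\dual}$ yields $\overline{X}=W$.
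\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invariants}]
Since $X\subseteq W$ and $\rho$ is a $*$-representation, $X^*X$ commutes with $M$. The bicommutant theorem on $H_F$, together with (F1), gives $X^*X\subseteq\overline{A}\cap D=A$.

Each $z\in Z$ is the strongly convergent sum $\sum_i w_i(w_i^*z)$. Here $w_i\in\overline{X}$ by Lemma \ref{lem:dense}, and $w_i^*z\in D''\cap\Bounded(H_B,H_F)=\overline{F}$. Multiplication is separately weak-operator continuous, so $z\in\overline{[XF]}\cap D=[XF]$.
\end{proof}

To pass from the proposition to the theorem we need a standard observation about Hilbert $C^*$-modules.

\begin{lemma}\label{lem:membership}
Let $Z$ be a Hilbert $C^*$-module over $B$, and let $X\subseteq E$ be a closed right $A$-submodule with $X^*X\subseteq A$ and $[XF]=Z$. If $e\in E$ satisfies $X^*e\subseteq A$, then $e\in X$.
\end{lemma}

\begin{proof}
An approximate unit $(u_\lambda)$ of the $C^*$-algebra $[XX^*]$ satisfies $u_\lambda x\to x$ for all $x\in X$. Since $E=[ZF^*]=[XK]$, we also have $u_\lambda e\to e$. But $u_\lambda e\in[XX^*e]\subseteq[XA]\subseteq X$.
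\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z\in\ccomod^{\cb}(C)$. By Proposition \ref{prop:invariants}, $Z^{\inv}$ is a Hilbert $C^*$-module over $A$ with inner product $x_1^*x_2$, and the inner-product-preserving map
\[
m_Z:Z^{\inv}\otimes_A F\to Z,\qquad x\otimes f\mapsto xf
\]
is surjective, hence unitary. It intertwines the coactions, by \eqref{eq:dictionary}, \eqref{eq:induced} and the definition of $Z^{\inv}$. Unitaries are complete isometries, so $\delta_Z$ is completely contractive. Thus $\ccomod^{\cb}(C)=\ccomod(C)$.

Next let $X\in\cmod(A)$. By \eqref{eq:induced} we have an inclusion $X\subseteq\mathcal{F}_C(X)^{\inv}$, preserving inner products. Each $e\in\mathcal{F}_C(X)^{\inv}$ satisfies $X^*e\subseteq A$ by Proposition \ref{prop:invariants}, so Lemma \ref{lem:membership} shows that this inclusion is surjective, hence unitary. It is natural in $X$, because $(S\otimes\id_F)\circ x=S(x)$ as operators on $F$.

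Finally let $T:Z_1\to Z_2$ be a morphism of comodules, and put $X_k=Z_k^{\inv}$. Then $TX_1\subseteq X_2$ by \eqref{eq:dictionary}. It follows that $X_1^*T^*X_2=(TX_1)^*X_2\subseteq A$, and so $T^*X_2\subseteq X_1$ by Lemma \ref{lem:membership}. Composition with $T$ is therefore an adjointable map $T^{\inv}:X_1\to X_2$, whose adjoint is composition with $T^*$. By construction
\[
T=m_{Z_2}\circ\mathcal{F}_C(T^{\inv})\circ m_{Z_1}^{-1}.
\]
This says that $m_Z$ is natural in $Z$, and on taking adjoints it shows that $T^*$ is a morphism of comodules. The morphism spaces of $\ccomod(C)$ are thus norm-closed spaces of adjointable operators, stable under adjoints, and so $\ccomod(C)$ is a $C^*$-category. Moreover $Z\mapsto Z^{\inv}$ is a $*$-functor, and its two composites with $\mathcal{F}_C$ are naturally unitarily isomorphic to the identity functors.
\end{proof}

\section{Examples}\label{sec:examples}

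\subsection{Subalgebras and connections}

Let $A\subseteq B$ be any nondegenerate inclusion of $C^*$-algebras, and take $F=B$. Theorem \ref{thm:main} identifies $\cmod(A)$ with the category of Hilbert $C^*$-comodules over $B\otimes^{\h}_A B$. In \cite[Section 6.3]{Crisp} the completely bounded comodules are identified, by an algebraic argument valid for every such inclusion, with the Hilbert $C^*$-modules over $B$ carrying a flat Hermitian connection relative to $A$. The description of $\cmod(A)$ in terms of flat connections given there therefore holds without a weak expectation.

\subsection{Nonamenable groups}

Let $\Gamma$ be a nonamenable discrete group, and take $A=C^*_r(\Gamma)$ and $F=B=\Bounded(\ell^2\Gamma)$. A weak expectation $B\to A^{\dual\dual}$ would be a unital completely positive $A$-bimodule map. Composing it with the normal extension of the canonical trace, and restricting to $\ell^\infty(\Gamma)$, would give an invariant mean on $\Gamma$. So this inclusion has no weak expectation, and it is covered by Theorem \ref{thm:main} but not by \cite[Theorem 5.6]{Crisp}.

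\end{document}
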